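\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{On the threshold visibility of noisy bipartite quantum states\\ for any dimension and any numbers of settings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We evaluate the largest visibility at which every state on $\C^d\otimes\C^d$, mixed with white noise, admits a local hidden variable (LHV) description under generalized measurements. We prove: (1) that, for all $d,S_1,S_2\ge2$, the $S_1\times S_2$-setting threshold equals $\ln^2s/(ds)$, $s=\min\{d,S_1,S_2\}$, up to absolute constant factors; (2) that, for unrestricted settings, the threshold lies asymptotically between $1.54$ and $900$ times $\ln^2d/d^2$, which closes the gap between the orders $\ln d/d^2$ and $1/d$ left by Almeida et al.; (3) that the threshold for local hidden state models is $(c_*+o(1))\ln^2d/d^2$, where $c_*=\min_{\xi>0}\xi/\ln^2(1+\xi)\approx1.544$.
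\end{abstract}

\tableofcontents

\section{Introduction}

Since the work of Werner [1] and Barrett [2], it has been known that noise can give a state a local hidden variable (LHV) model without making it separable. For the states
\begin{equation}\label{eta}
\eta_\rho(\gamma)=(1-\gamma)\frac{I}{d^2}+\gamma\rho
\end{equation}
on $\C^d\otimes\C^d$, one may ask up to which visibility $\gamma$ such a model exists for \emph{every} $\rho$. Denote this threshold by $\Gamma(d;S_1,S_2)$ if the parties have $S_1$ and $S_2$ settings, and by $\Gamma(d)$ if the numbers of settings are unrestricted.

In 2002, Gurvits and Barnum [3] showed that (\ref{eta}) is separable for $\gamma\le1/(d^2-1)$. In the same year, Ac\'in, Durt, Gisin and Latorre [4] applied the CHSH inequality to a two-qubit state embedded in $\C^d\otimes\C^d$. Their result, in the form given in [5], is
\begin{equation}\label{chsh}
\Gamma(d;2,2)\le\frac{4(d-1)}{(\sqrt2-1)d^2+4d-4}\le\frac{10}{d}.
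\end{equation}

In 2007, Almeida, Pironio, Barrett, T\'oth and Ac\'in [5] constructed LHV models for all states (\ref{eta}) at a visibility of the order $\ln d/d^2$ under projective measurements and $1/d^2$ under generalized ones. They asked whether their model has the correct dependence on $d$, the available upper bound being (\ref{chsh}). Their models are local hidden state (LHS) models in the sense of [6].

In 2008, Loubenets [7] introduced the $S_1\times S_2$-setting LHV description of a state. By a dilation argument, related to the symmetric extensions of [8], she proved [7, proposition 6] that (\ref{eta}) admits such a description for
\[
\gamma\le\big(1+d\min\{(S_2-1)\|\tau_1\|,\ (S_1-1)\|\tau_2\|\}\big)^{-1},
\]
where $\tau_1,\tau_2$ are the reduced states of $\rho$. Taken over all states, this gives
\begin{equation}\label{loub}
\Gamma(d;S_1,S_2)\ge\frac{1}{1+d(\min\{S_1,S_2\}-1)}.
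\end{equation}

In 2025, Kotowski and Oszmaniec [9] showed that any generalized measurement, depolarized to a constant visibility, can be simulated by projective ones. This carries the order $\ln d/d^2$ over to generalized measurements. For the particular family of Werner states, the exact LHS threshold has recently been found in [10].

In the opposite direction, Bell tests that tolerate exponentially small detection efficiency were derived from communication complexity by Massar [11]; see also [12]. The closest such result to ours is the recent Razborov test of Barizien, Brunner, Donnadieu and Sekatski [13]. The threshold $\Gamma(d)$ is not discussed there, but their test, run in a subspace of dimension proportional to $\ln d$, gives $\Gamma(d)=O(\ln^3d/d^2)$.

None of these lower and upper bounds has the correct order in general. We prove that
\begin{equation}\label{main}
\Gamma(d;S_1,S_2)\asymp\frac{\ln^2s}{d\,s},\quad s=\min\{d,S_1,S_2\},\qquad\qquad\Gamma(d)\asymp\frac{\ln^2d}{d^2},
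\end{equation}
where $\asymp$ means equality up to absolute constant factors. Thus, for at most $d$ settings, bound (\ref{loub}) can be raised by the factor $\ln^2s$ and by no more, while settings beyond the first $d$ do not change the order of the threshold.

Section 2 fixes the definitions. In section 3, we construct an LHV model for finitely many settings. In section 4, we construct an LHS model for all measurements and show that it is asymptotically optimal. Section 5 contains the Bell-type inequalities that match these models. The main theorems are deduced in section 6 and discussed in section 7. Two geometric lemmas are proved in the appendix.

\section{Noisy bipartite states}

It is convenient to replace the visibility by a parameter $t\ge0$:
\begin{equation}
\gamma_t=\frac{t}{d^2+t},\qquad\eta_\rho(\gamma_t)=\frac{I+t\rho}{d^2+t}.
\end{equation}

Let site 1 have $S_1$ measurements with disjoint outcome sets $A_i$, and site 2 have $S_2$ measurements with disjoint outcome sets $B_j$, so that an outcome identifies its setting. Each measurement is a positive operator-valued (POV) measure. The experiment \emph{admits an LHV model} if there are a probability space $(\Omega,\nu)$ and conditional distributions $(\alpha_a(\omega))_{a\in A_i}$, $(\beta_b(\omega))_{b\in B_j}$ such that all joint probabilities have the form $P(a,b)=\int\alpha_a\beta_b\,\dd\nu$. As in [7], a state \emph{admits an $S_1\times S_2$-setting LHV description} if every such experiment on it admits an LHV model.

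\begin{definition}
$\Gamma(d;S_1,S_2)$ is the supremum of those $\gamma$ for which $\eta_\rho(\gamma)$ admits an $S_1\times S_2$-setting LHV description for every state $\rho$ on $\C^d\otimes\C^d$. We put $\Gamma(d)=\inf_{S_1,S_2}\Gamma(d;S_1,S_2)$.
\end{definition}

\begin{definition}
A state $\eta$ admits an LHS model if there is a measure $G$, whose values are positive operators at site 2, with the following property. For every POV measure $(M_a)$ at site 1, there is a conditional distribution $(\alpha_a(\omega))$ such that
\[
\tr_1[\eta(M_a\otimes I)]=\int\alpha_a(\omega)\,G(\dd\omega).
\]
$\Gamma_{\rm LHS}(d)$ is the supremum of those $\gamma$ for which $\eta_\rho(\gamma)$ admits an LHS model for every $\rho$.
\end{definition}

An LHS model yields one LHV model for all measurements at once, that is, a model of Werner's type in the terminology of [7]. In particular, $\Gamma_{\rm LHS}(d)\le\Gamma(d)$.

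We use two standard reductions. First, models of both kinds are preserved under mixing of states. Hence a model at one visibility gives models at all smaller ones, and it suffices to construct models for pure states $\rho=\pr\psi$.

Second, models are preserved under coarse-graining of outcomes. We may therefore take the effects in the rank-one form\footnote{A POV measure $M$ on $\C^d$ has a density $R$ with respect to $\tr M$. For an orthonormal basis $\{|l\rangle\}$, the splitting $R=\sum_lR^{1/2}\pr{l}R^{1/2}$ gives a rank-one refinement of $M$.} $w_a\pr{u_a}$ and $w_b\pr{v_b}$, where $u_a,v_b$ are unit vectors and the weights of each measurement sum to $d$. Then
\begin{equation}\label{target}
(d^2+t)P(a,b)=w_aw_b+tQ(a,b),\qquad Q(a,b)=w_aw_b|\langle u_a\otimes v_b,\psi\rangle|^2.
\end{equation}
The marginals of $Q$ are denoted by $p_a$ and $q_b$. Note that $p_a\le w_a$.

We write sums over outcomes throughout. For continuous outcomes, the quantities $w_a,p_a,\alpha_a$ and their analogues are measures and the sums are integrals. Nothing else changes, because all functions constructed below are jointly measurable and no estimate in the models involves the number of outcomes.

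\section{LHV simulation for a finite number of settings}

We first show that white noise allows the parties to abstain from giving an outcome. A \emph{partial model} consists of a finite measure space $(\Omega,\mu)$ and functions $\alpha_a,\beta_b\ge0$ with $\sum_{a\in A_i}\alpha_a\le1$ and $\sum_{b\in B_j}\beta_b\le1$ for all $i,j$.

\begin{lemma}\label{complete}
Suppose that a partial model satisfies, for all $a,b$,
\begin{equation}\label{budget}
\int\alpha_a\beta_b\,\dd\mu=tQ(a,b),\quad\int\alpha_a\,\dd\mu\le\frac{dw_a}3,\quad\int\beta_b\,\dd\mu\le\frac{dw_b}3,\quad\mu(\Omega)\le\frac{d^2}3.
\end{equation}
Then experiment (\ref{target}) admits an LHV model.
\end{lemma}

\begin{proof}
Assign the missing probability at each site to a new outcome $\varnothing$. The event $(a,\varnothing)$ has measure $c_a=\int\alpha_a\dd\mu-tp_a\in[0,dw_a/3]$, whatever the setting at site 2.

Add to $\Omega$ a point of mass $d^2/3$ at which site 2 gives $\varnothing$, while site 1 gives $a$ with probability $w_a/d-3c_a/d^2$ and $\varnothing$ otherwise. Add a similar point with the sites exchanged. Add a third point, at which both sites give $\varnothing$, so that the total mass becomes $d^2+t$. The events $(a,b)$, $(a,\varnothing)$, $(\varnothing,b)$, $(\varnothing,\varnothing)$ now have measures
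\[
tQ(a,b),\qquad dw_a/3,\qquad dw_b/3,\qquad d^2/3.
\]
Finally, let each party replace $\varnothing$ by an outcome drawn from $w_a/d$, respectively $w_b/d$. The event $(a,b)$ then has measure $tQ(a,b)+w_aw_b$, and division by $d^2+t$ gives an LHV model.
\end{proof}

A partial model in which the hidden variable guesses one of $S$ settings, as in the detection loophole models of [14], reaches $t$ of the order $d/S$. This is the order of (\ref{loub}). To go further, we let one hidden variable serve up to about $\ln^2S$ settings at once. This is analogous to the logarithmic saving in the Erd\H os--Pyber decomposition of a graph into complete bipartite graphs [15]. The second logarithm comes from describing a unit vector by a correlated Gaussian vector, an idea known from communication protocols [16].

For the rest of this section,
\[
S\ge\e^{216},\qquad L=\frac{\ln S}{216}\ge1,\qquad N=\frac{S}{L^2}\ge2,\qquad A=A_1\cup\dots\cup A_S.
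\]

\begin{lemma}\label{key}
Let $(p_a)_{a\in A_i}$, $i=1,\dots,S$, be probability distributions and let $\varphi_a\in\C^d$ be unit vectors. There exist a probability space $(\Omega,\Pi)$, functions $\alpha_a\ge0$ with $\sum_{a\in A_i}\alpha_a\le1$ and, for every unit vector $v$, a function $r_v:\Omega\to[0,4\sqrt S]$ such that
\[
\int\alpha_a\,\dd\Pi\le\frac{p_a}N,\qquad\int r_v\,\dd\Pi\le1,
\]
and the differences $\Delta_a(v)=p_a|\langle\varphi_a,v\rangle|^2-N\int\alpha_ar_v\,\dd\Pi$ satisfy
\[
\Delta_a(v)\ge0,\qquad\sum_{a\in A}\Delta_a(v)\le N.
\]
\end{lemma}

\begin{proof}
For a function $h:A\to[0,1]$, let $\pi_h$ be the law of a sequence $\sigma=(\sigma_1,\dots,\sigma_S)$ with independent entries, where $\sigma_i=a\in A_i$ with probability $p_ah_a/N$ and $\sigma_i=\varnothing$ otherwise. Let $\mathcal N$ be the standard complex Gaussian measure on $\C^d$, with covariance $I$, and put
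\[
h_a(g)=\min\Big\{1,\frac{1+|\langle\varphi_a,g\rangle|^2}{L}\Big\}\in[1/L,1],\qquad g\in\C^d.
\]
Define $\Pi$ as the law of $\omega=(g,\sigma)$, where $g\sim\mathcal N$ and then $\sigma\sim\pi_{h(g)}$. For $a\in A_i$, let $\alpha_a$ be the indicator of $\sigma_i=a$. Then $\int\alpha_a\dd\Pi\le p_a/N$.

Fix $v$. Put $f_a=|\langle\varphi_a,v\rangle|^2$ and $\ell=\dd\pi_f/\dd\pi_{h(g)}$. By independence, $\int\ell\,\dd\pi_f=\prod_i(1+\chi_i)$, where, with sums over $a\in A_i$,
\[
\chi_i=\frac1N\sum p_a\frac{(f_a-h_a)^2}{h_a}+\frac{\big(\sum p_a(f_a-h_a)\big)^2}{N^2\big(1-\sum p_ah_a/N\big)}\le\frac2N\sum p_a\frac{(f_a-h_a)^2}{h_a}.
\]
The last step uses Jensen's inequality, $h_a\le1$ and $N\ge2$. Hence
\begin{equation}\label{chi}
\int\ell\,\dd\pi_f\le\e^{X(g)},\qquad X(g)=\frac2N\sum_{a\in A}p_a\frac{(f_a-h_a(g))^2}{h_a(g)}.
\end{equation}

We estimate $X$ at the shifted vector $g=\sqrt L\,v+g'$, $g'\sim\mathcal N$. Let $R_a=(1+|\langle\varphi_a,g'\rangle|^2)^{1/2}$. The triangle inequality in $\C^2$ gives $|\sqrt{h_a}-\sqrt{f_a}|\le R_a/\sqrt L$; truncation at $1$ only reduces this difference, since $f_a\le1$. As $h_a\ge1/L$,
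\[
\frac{(f_a-h_a)^2}{h_a}\le\frac{R_a^2(2+R_a)^2}{L}\le\frac{8R_a^2+2R_a^4}{L}.
\]
Since $\E R_a^2=2$ and $\E R_a^4=5$, we get $\E X\le52S/(NL)=52L$. The set $D_v=\{g:X(g)\le104L\}$ therefore has shifted probability at least $1/2$. The density of the shifted law with respect to $\mathcal N$ has second moment $\e^{2L}$, so the Cauchy--Schwarz inequality gives $\mathcal N(D_v)\ge\e^{-2L}/4$. Define
\[
r_v(g,\sigma)=\frac{\mathbf 1[g\in D_v]}{\mathcal N(D_v)}\;\ell\;\mathbf 1[\ell\le\e^{106L}].
\]
Then $r_v\le4\e^{108L}=4\sqrt S$ and $\int r_v\dd\Pi\le1$.

For $a\in A_i$, the number $\Delta_a(v)/N$ is the average over $g\in D_v$ of $\pi_f(\sigma_i=a,\ \ell>\e^{106L})$, and is thus nonnegative. For $g\in D_v$, relation (\ref{chi}) and Markov's inequality give $\pi_f(\ell>\e^{106L})\le\e^{-2L}$. Under $\pi_f$, the number of entries $\sigma_i\ne\varnothing$ is a sum of independent indicators with mean at most $S/N=L^2$, so its second moment is at most $2L^4$. By the Cauchy--Schwarz inequality,
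\[
\sum_{a\in A}\Delta_a(v)\le N\sqrt2\,L^2\e^{-L}\le N,
\]
as required.
\end{proof}

\begin{proposition}\label{finite}
Let $\e^{216}\le S\le d$ and
\[
t=\frac d{6N}=\frac{d\ln^2S}{6\cdot216^2\,S}.
\]
For every state $\rho$ and every $S_2$, the state $\eta_\rho(\gamma_t)$ admits an $S\times S_2$-setting LHV description.
\end{proposition}

\begin{proof}
Let $\rho=\pr\psi$ and let $\varphi_a$ be the normalized conditional vector at site 2, so that $Q(a,b)=p_aw_b|\langle\varphi_a,v_b\rangle|^2$. Call an outcome $b$ \emph{heavy} if $q_b>w_b/L^2$ and \emph{light} otherwise. The heavy outcomes of one measurement have total weight $\sum w_b\le L^2$. We build a partial model on the disjoint union of two spaces.

The first is the space of lemma \ref{key}, with the measure $4tS^{3/2}\Pi$ and the same $\alpha_a$. On it, put $\beta_b=w_br_{v_b}/(4L^2\sqrt S)$ for heavy $b$ and $\beta_b=0$ for light $b$. Then $\sum_{b\in B_j}\beta_b\le1$. This space contributes $t(Q(a,b)-R(a,b))$ to $\int\alpha_a\beta_b\dd\mu$, where
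\[
R(a,b)=w_b\Delta_a(v_b)\ \text{ for heavy }b,\qquad R(a,b)=Q(a,b)\ \text{ for light }b.
\]
In both cases $0\le R\le Q$ and $\sum_{a\in A}R(a,b)\le Nw_b$. For light $b$, this holds because the sum equals $Sq_b$.

The second space is $A$ itself, with mass $tp_a$ at the point $a$. At this point, site 1 gives $a$ if its setting is that of $a$ and abstains otherwise, while $\beta_b=R(a,b)/p_a$. This is admissible since $R\le Q$, and it contributes the missing term $tR(a,b)$.

For the union, we have
\[
\int\alpha_a\dd\mu\le t(4L^2\sqrt S+1)w_a,\qquad\int\beta_b\dd\mu\le2tNw_b,\qquad\mu(\Omega)=tNL^2(4\sqrt S+1).
\]
From $\sqrt S=\e^{108L}$ and $S\le d$ it follows that $5L^2\sqrt S\le2N\le2d$. With $t=d/(6N)$, all conditions (\ref{budget}) hold, and lemma \ref{complete} applies.
\end{proof}

\section{LHS simulation for all measurements}

Introduce the constant
\begin{equation}\label{cstar}
c_*=\min_{\xi>0}\frac{\xi}{\ln^2(1+\xi)}\approx1.544,
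\end{equation}
where the minimum is attained at $\xi\approx3.92$. The next lemma, proved in the appendix, provides a common ensemble for all conditional states at site 2. Its cost $K(t)$ does not depend on the dimension.

\begin{lemma}\label{cover}
There is a function $K(t)\ge1$, $t\ge2$, with
\[
\ln K(t)=\sqrt{t/c_*}+O(t^{1/3}\ln t),
\]
such that the following holds. For every $d$ and every operator $\Lambda\ge0$ on $\C^d$ with trace $t$, there are a finite measure $\mu$ on $\C^d$ and functions $r_m:\C^d\to[0,1]$ satisfying
\[
\int\pr y\,\mu(\dd y)\le K(t)I,\qquad\int r_m(y)\pr y\,\mu(\dd y)=I+\pr m
\]
for all vectors $m=\Lambda^{1/2}u$ with $|u|\le1$.
\end{lemma}

\begin{proposition}\label{lhs}
If $t\ge2$ and $4\e tK(t)\le d$, then $\eta_\rho(\gamma_t)$ admits an LHS model for every state $\rho$.
\end{proposition}

\begin{proof}
Let $\rho=\pr\psi$, $\Lambda=t\tau_2$ and $m_a=\sqrt t\,(\langle u_a|\otimes I)\psi$. Up to the common factor $d^2+t$, we must reproduce the operators $w_a(I+\pr{m_a})$, whose sum is $dI+\Lambda$. By the Schmidt decomposition, each $m_a$ has the form required in lemma \ref{cover}.

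Call $a$ \emph{heavy} if $|m_a|^2>1/(2\e)$ and \emph{light} otherwise. Since $\sum w_a|m_a|^2=t$, the heavy outcomes have total weight at most $2\e t\le d/2$. Let $W\in[d/2,d]$ be the total weight of the light ones. Put $\hat w_a=w_a/W$ for light $a$ and $\hat w_a=0$ for heavy $a$.

The hidden space consists of two copies of $\C^d$ and one point. The measure $G$ on these parts is
\[
G_1(\dd y)=2\e t\pr y\mu(\dd y),\qquad G_2(\dd y)=\frac d2\pr y\mathcal N(\dd y),\qquad G_3=\frac d2I+\Lambda-G_1(\C^d).
\]
By hypothesis, $G_3\ge0$. The measure $G$ has total value $dI+\Lambda$ and does not depend on the measurement.

Define $\zeta_a(y)=|m_a|^2\big(\e\,\mathbf 1[\,|\langle m_a,y\rangle|>|m_a|\,]-1\big)$. For $y\sim\mathcal N$ and $m_a\neq0$, the variable $T=|\langle m_a,y\rangle|^2/|m_a|^2$ is exponential with mean $1$. Hence $\E(\e\mathbf 1[T>1]-1)=0$ and $\E\,T(\e\mathbf 1[T>1]-1)=1$. The component of $y$ orthogonal to $m_a$ is centred and independent of $\langle m_a,y\rangle$, so
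\begin{equation}\label{tilt}
\int\zeta_a(y)\pr y\,\mathcal N(\dd y)=\pr{m_a}.
\end{equation}

The responses are as follows.
\begin{itemize}
\item On the first copy, a heavy $a$ has probability $w_ar_{m_a}(y)/(2\e t)$. These numbers sum to at most $1$. As in Barrett's model [2], the remaining probability is redistributed, here according to $\hat w_a$.
\item On the second copy, $a$ has probability
\[
\hat w_a\Big[1+\frac{2W}d\Big(\zeta_a(y)-\sum_{a'}\hat w_{a'}\zeta_{a'}(y)\Big)\Big].
\]
These numbers sum to $1$. They are nonnegative because, for light $a$, all $\zeta_a$ take values in the interval $[-\frac1{2\e},\frac{\e-1}{2\e}]$ of length $1/2$.
\item At the extra point, $a$ has probability $\hat w_a$.
\end{itemize}
By lemma \ref{cover}, a heavy outcome receives the operator $w_a(I+\pr{m_a})$. By (\ref{tilt}), a light outcome receives
\[
\hat w_a\Big[dI+\Lambda-\sum_{a'\ \rm heavy}w_{a'}(I+\pr{m_{a'}})\Big]+w_a\Big[\pr{m_a}-\sum_{a'}\hat w_{a'}\pr{m_{a'}}\Big].
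\]
The first bracket equals $W(I+\sum_{a'}\hat w_{a'}\pr{m_{a'}})$. The total is therefore $w_a(I+\pr{m_a})$ in this case too.
\end{proof}

The constant $c_*$ cannot be increased. We show this by a spherical cap argument of the kind used for steering in [6] and, in the presence of losses, in [17].

\begin{proposition}\label{steer}
Let $\xi>0$, $2\le k\le d$ and $(1+\xi)^{k-1}\ge d$. Let $\rho$ be the maximally entangled state of $\C^k\otimes\C^k\subseteq\C^d\otimes\C^d$. If $\eta_\rho(\gamma_t)$ admits an LHS model, then
\[
t\le\xi k(k-1)\frac d{d-1}.
\]
\end{proposition}

\begin{proof}
Let $I_k$ be the projection onto $\C^k$ and let $x=\xi/(1+\xi)$. For a unit vector $v\in\C^k$, put $Z_v=\pr v-xI_k$. After multiplication by $d^2+t$, the effect $\pr{\bar v}$ at site 1 produces the operator $I+\frac tk\pr v$ at site 2. With the same normalization, write $G(\dd\omega)=\sigma_\omega\nu(\dd\omega)$, where $\sigma_\omega\ge0$ and $\int\sigma_\omega\dd\nu=dI+\frac tkI_k$. Then
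\[
1-xk+(1-x)\frac tk=\tr\Big[Z_v\Big(I+\frac tk\pr v\Big)\Big]\le\int(\tr[Z_v\sigma_\omega])_+\,\nu(\dd\omega).
\]
For a uniformly random $v$ and a unit $y\in\C^k$, the event $|\langle v,y\rangle|^2>r$ has probability $(1-r)^{k-1}$. Hence $\E(|\langle v,y\rangle|^2-x)_+=(1-x)^k/k$. Apply this to the eigenvectors of $I_k\sigma_\omega I_k$ and use subadditivity of the positive part. The average of the right-hand side over $v$ is then at most $(1-x)^k(d+t/k)$. Multiplying by $1+\xi$, we obtain
\[
1+\xi-\xi k+\frac tk\le(1+\xi)^{1-k}\Big(d+\frac tk\Big)\le1+\frac t{kd},
\]
which is the stated bound.
\end{proof}

\section{Bell-type inequalities for noisy states}

Both inequalities of this section express the fact that the inner product of two independent, well spread random vectors cannot have a small variance. Anticoncentration of this kind underlies the lower bounds for the gap Hamming problem in [18] and, in a second moment form, in [19]. Such bounds were converted into Bell inequalities in [12]. We prove directly the versions we need. An extra coordinate that shifts the inner product, as in (\ref{state}), is also used in [13].

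Let $4\le k\le d-1$, let $\Sigma=\{x\in\mathbb R^k:|x|^2=k\}$, and put $z(x,y)=\langle x,y\rangle/\sqrt k$. For independent uniform $x,y\in\Sigma$, the variable $z$ is symmetric, $\E z^2=1$, and its even moments do not exceed the standard Gaussian ones. For any independent random vectors $X,Y$, with means $\bar X,\bar Y$ and covariance matrices $C_X,C_Y$,
\begin{equation}\label{var}
k\,\Var\,z(X,Y)=\tr[C_XC_Y]+\langle\bar X,C_Y\bar X\rangle+\langle\bar Y,C_X\bar Y\rangle.
\end{equation}

Take orthonormal vectors $|0\rangle,\dots,|k\rangle$ in $\C^d$. For a parameter $\kappa>0$ and $x\in\Sigma$, define the unit vectors
\begin{equation}\label{state}
u_x=\frac{\sqrt\kappa\,|0\rangle+\sum_{l=1}^kx_l|l\rangle}{\sqrt{k+\kappa}},\qquad\psi=\frac1{\sqrt{1+6/\kappa^2}}\Big(\frac{\sqrt6}\kappa|00\rangle+\frac1{\sqrt k}\sum_{l=1}^k|ll\rangle\Big).
\end{equation}
For $\rho=\pr\psi$, the probability of the pair of effects $\pr{u_x},\pr{u_y}$ in the state $\eta_\rho(\gamma_t)$ is
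\begin{equation}\label{quantum}
P(x,y)=\frac{1+\theta\,(z(x,y)+\sqrt6)^2}{d^2+t},\qquad\text{where}\quad t=\theta(k+\kappa)^2\Big(1+\frac6{\kappa^2}\Big).
\end{equation}

By a \emph{simplex} we mean $k+1$ points of $\Sigma$ with pairwise inner products $-1$. Put
\[
F(z)=\frac{15}{16}-\Big(z-\frac{\sqrt6}4\Big)^2.
\]
The following statement is proved in the appendix.

\begin{lemma}\label{simplex}
Let $S$ be sufficiently large, $k=\lceil3\cdot2^{16}\ln S\rceil$ and $n=2^{16}k$. There exist two families of $S$ simplices each, with vertices $(x_a)$ and $(y_b)$, such that:

(i) if $X$ is uniform on $n$ vertices $x_a$ from distinct simplices, and $Y$ is independent and uniform on $n$ vertices $y_b$ from distinct simplices, then $\Var\,z(X,Y)\ge15/16$;

(ii) over all pairs $(x_a,y_b)$, the average of $F(z)$ is at least $-1/2$ and the average of $F(z)(z+\sqrt6)^2$ is at least $7/8$.
\end{lemma}

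\begin{proposition}\label{bell}
There are absolute constants $S_0,C$ such that $\Gamma(d;S,S)\le C\ln^2S/(dS)$ whenever $S_0\le S\le d$. Projective measurements suffice for this bound.
\end{proposition}

\begin{proof}
Choose $S_0$ so that, for $S\ge S_0$, lemma \ref{simplex} applies and $S\ge112n$. In particular, $k+1\le d$. Take $\kappa=1$. For each simplex, the $k+1$ vectors $u_x$ are then orthonormal. Together with the complementary projection, they define a projective measurement.

We claim that every LHV model satisfies
\begin{equation}\label{bellineq}
\sum_{a,b}F(z(x_a,y_b))P(a,b)\le n\Big(\sum_aP(a)+\sum_bP(b)\Big),
\end{equation}
where the sums run over the vertices of all simplices and $P(a),P(b)$ are the marginals. It suffices to check this for deterministic responses. These select sets $A',B'$ of vertices, with at most one vertex from each simplex.

If $\min\{|A'|,|B'|\}<n$, then $F\le1$ bounds the left-hand side by $|A'||B'|\le n(|A'|+|B'|)$. Otherwise, the mean of $F$ over $A'\times B'$ is an average of its means over products of $n$-element subsets. Each of these means is at most $15/16-\Var\,z\le0$, by (i). This proves (\ref{bellineq}).

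Now put $\theta=2^{20}d/S\ge1$, so that $t=7\theta(k+1)^2$. In the state $\eta_\rho(\gamma_t)$, each measurement gives some vertex with probability $((k+1)d+t)/(d^2+t)$. By (\ref{quantum}) and (ii), the left-hand side of (\ref{bellineq}) minus the right-hand side, multiplied by $d^2+t$, is at least
\begin{align*}
S^2(k+1)^2\Big(\frac{7\theta}8-\frac12\Big)-2nS\big((k+1)d+t\big)&\ge S(k+1)^2\Big(\frac{3\theta S}8-2^{17}d-14n\theta\Big)\\
&\ge S(k+1)^2\Big(\frac{\theta S}4-2^{17}d\Big)>0.
\end{align*}
Thus (\ref{bellineq}) is violated, and $\Gamma(d;S,S)\le t/d^2=7\cdot2^{20}(k+1)^2/(dS)$.
\end{proof}

\subsection{Dichotomic measurements}

If the number of settings is unrestricted, two outcomes suffice and the constant is much smaller.

\begin{lemma}\label{entropy}
Let $P(x,y)=\int\alpha(x,\omega)\beta(y,\omega)\nu(\dd\omega)$ on $\Sigma\times\Sigma$, where $\nu$ is a probability measure and $\alpha,\beta$ are measurable with values in $[0,1]$. Let $p>0$ be the mean of $P$ under the uniform measure, and let $V$ be the variance of $z$ under the density $P/p$. Then
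\begin{equation}\label{nonlinear}
V\ge p^{2/k}-\frac1k.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\omega$ for which the uniform means $\bar\alpha,\bar\beta$ of $\alpha,\beta$ are positive. Let $X,Y$ be independent with densities $\alpha/\bar\alpha$ and $\beta/\bar\beta$. Let $r=|g|/\sqrt k$, where $g$ is an independent standard Gaussian vector in $\mathbb R^k$. Then $\E r^2=1$ and, by the Gaussian Poincar\'e inequality, $\varepsilon:=\Var\,r\le1/k$.

The density of $rX$ is at most $1/\bar\alpha$ times the standard Gaussian density, and $\E|rX|^2=k$. Its differential entropy is therefore at least $\ln\bar\alpha+\frac k2\ln(2\pi\e)$. Its covariance is $\widetilde C_X=C_X+\varepsilon\bar X\bar X^{\sf T}$. Since the Gaussian law maximizes entropy for a given covariance, $\det\widetilde C_X\ge\bar\alpha^2$. Likewise, $\det\widetilde C_Y\ge\bar\beta^2$.

Use (\ref{var}), the bound $\varepsilon^2\langle\bar X,\bar Y\rangle^2\le1$, and the arithmetic-geometric mean inequality for the eigenvalues of $\widetilde C_X\widetilde C_Y$. They give
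\[
k\,\Var\,z(X,Y)+1\ge\tr[\widetilde C_X\widetilde C_Y]\ge k(\bar\alpha\bar\beta)^{2/k}.
\]
The law $P/p$ is the mixture of these product laws with weights $\bar\alpha\bar\beta\,\dd\nu/p$, and the variance of a mixture is at least the average variance. Hence $V+1/k\ge p^{-1}\int(\bar\alpha\bar\beta)^{1+2/k}\dd\nu\ge p^{2/k}$, by Jensen's inequality.
\end{proof}

\begin{proposition}\label{dich}
If $k=\lceil30\ln d\rceil\le d-1$, then
\[
\Gamma(d)\le\frac{(k+6)(\sqrt k+1)^2}{d^2}.
\]
Finitely many two-outcome projective measurements suffice for this bound.
\end{proposition}

\begin{proof}
In (\ref{quantum}), take $\kappa=\sqrt k$ and $\theta=1$, so that $t=(k+6)(\sqrt k+1)^2$. The hypothesis gives $k\ge30\ln(k+1)$, whence $k\ge100$ and $t\le\frac53d^2$. The moments of $z$ yield
\[
p=\frac8{d^2+t}\ge\frac3{d^2},\qquad V=\frac{7+\E z^4}8-\Big(\frac{2\sqrt6}8\Big)^2\le\frac78.
\]
Since $\ln(8/7)>2/15$,
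\[
p^{2/k}\ge3^{2/k}\e^{-2/15}>\Big(1+\frac2k\Big)\frac78>\frac78+\frac1k.
\]
Thus (\ref{nonlinear}) is strictly violated.

Partition $\Sigma$ into finitely many cells of small diameter, and choose one measurement $\{\pr{u_x},I-\pr{u_x}\}$ for each cell. An LHV model for this finite experiment would give the representation of lemma \ref{entropy} for a step function uniformly close to (\ref{quantum}). As $p$ and $V$ are continuous in the uniform norm, this is impossible for a fine enough partition.
\end{proof}

\section{Threshold visibilities}

\begin{theorem}\label{th1}
There are absolute constants $c,C>0$ such that, for all $d,S_1,S_2\ge2$ and $s=\min\{d,S_1,S_2\}$,
\[
c\,\frac{\ln^2s}{d\,s}\le\Gamma(d;S_1,S_2)\le C\,\frac{\ln^2s}{d\,s}.
\]
\end{theorem}

\begin{proof}
We have $\Gamma(d;S_1,S_2)\le\Gamma(d;s,s)\le\Gamma(d;2,2)$. The upper bound follows from proposition \ref{bell} for $s\ge S_0$ and from (\ref{chsh}) for $s<S_0$.

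For the lower bound, assume by symmetry that $S_1\le S_2$, and note that $\gamma_t\ge t/(2d^2)$ for $t\le d^2$. If $s=S_1$, use proposition \ref{finite} for $s\ge\e^{216}$ and bound (\ref{loub}) for smaller $s$. If $s=d$ and $d$ exceeds an absolute constant, proposition \ref{lhs} applies with $t=\ln^2d$, because $c_*>1$. The finitely many remaining values of $d$ are covered by the separability bound $1/(d^2-1)$ of [3].
\end{proof}

\begin{theorem}\label{th2}
As $d\to\infty$,
\[
(c_*+o(1))\frac{\ln^2d}{d^2}=\Gamma_{\rm LHS}(d)\le\Gamma(d)\le(900+o(1))\frac{\ln^2d}{d^2}.
\]
\end{theorem}

\begin{proof}
Fix $0<c<c_*$ and put $t=c\ln^2d$. By lemma \ref{cover}, $4\e tK(t)=d^{\sqrt{c/c_*}+o(1)}$, which is at most $d$ for large $d$. Proposition \ref{lhs} gives the lower bound on $\Gamma_{\rm LHS}(d)$. For the upper bound on it, apply proposition \ref{steer} with the minimizer $\xi$ of (\ref{cstar}) and $k=1+\lceil\ln d/\ln(1+\xi)\rceil$. The last inequality is proposition \ref{dich}.
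\end{proof}

The upper bound extends to any number $M>2$ of qudits. Let $\psi$ and $t$ be as in proposition \ref{dich}, and mix $\psi\otimes|0\rangle^{\otimes(M-2)}$ with white noise at visibility $t/(d^M+t)$. Conditioning on the outcome $|0\rangle$ at the last $M-2$ sites preserves the existence of an LHV model and leaves the state $(I+t\pr\psi)/(d^2+t)$. Hence the $M$-partite threshold is at most $(900+o(1))\ln^2d/d^M$.

\section{Conclusions}

We have determined how much white noise makes every two-qudit state local. Specifically:
\begin{itemize}
\item The $S_1\times S_2$-setting threshold has the order (\ref{main}), uniformly in all three parameters. The order is the same for projective and for generalized measurements, because the models cover all POV measures and the violations use only projections.
\item For unrestricted settings, the order is $\ln^2d/d^2$. This exceeds by a factor $\ln d$ the visibility reached in [5, 9], and shows that the model of [5] for arbitrary states does not have the optimal dependence on $d$.
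\item The same order holds for models of Werner's type and for LHS models. For the latter, the asymptotic constant is exactly $c_*$.
\end{itemize}

These statements concern the threshold common to all states. For an individual state whose reduced states are close to maximally mixed, the state-dependent bound of [7] can be larger. The constants in theorem \ref{th1} are not optimized, so the gain over (\ref{loub}) appears only for very large $s$. The asymptotic constant for $\Gamma(d)$ remains open.

\section{Appendix}

\begin{proof}[Proof of lemma \ref{cover}]
Put $\varepsilon=t^{-1/6}$ and $J=\lceil\sqrt t+\sqrt2\rceil$. Let $\mathcal H_0$ be the spectral subspace of $\Lambda$ for $[0,1]$, and let $\mathcal H_l$, $l\ge1$, be the one for $((1+\varepsilon)^{l-1},(1+\varepsilon)^l]$. We discard the zero subspaces. At most $n_t=2+\ln t/\ln(1+\varepsilon)$ remain. Let $k_l=\dim\mathcal H_l$ and let $t_l$ be the trace of $\Lambda$ on $\mathcal H_l$.

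Recall that a centred ball of radius $R$ in $\C^k$ has volume $\pi^kR^{2k}/k!$, and that the uniform law on it has covariance $R^2I/(k+1)$. Let $\nu_l$ be the average of the uniform laws on the balls
\[
\mathcal B_{l,j}=\{y\in\mathcal H_l:|y|^2\le k_l+j^2\},\qquad j=1,\dots,J,
\]
and let $\nu=\bigotimes_l\nu_l$. Then $\int\pr y\,\nu(\dd y)\le J^2I$.

Let $m=\Lambda^{1/2}u$, $|u|\le1$, with components $m_l,u_l\in\mathcal H_l$. Write $m_l=|m_l|\hat m_l$, where $\hat m_l\in\mathcal H_l$ is a unit vector, fixed in advance if $m_l=0$. Consider the cylinder
\[
\mathcal C_l=\{m_l+\zeta\hat m_l+y':\ \zeta\in\C,\ |\zeta|^2\le2,\ y'\in\mathcal H_l,\ y'\perp\hat m_l,\ |y'|^2\le k_l\}.
\]
The uniform law on $\mathcal C_l$ has mean $m_l$, and its covariance is exactly the identity on $\mathcal H_l$. The product $\nu^{(m)}$ of these laws therefore satisfies
\[
\int\pr y\,\nu^{(m)}(\dd y)=I+\pr m.
\]
For $j_l=\lceil|m_l|+\sqrt2\rceil\le J$, we have $\mathcal C_l\subseteq\mathcal B_{l,j_l}$. Since $\mathcal C_l$ has volume $2\pi^{k_l}k_l^{k_l}/k_l!$, it follows that
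\begin{equation}
\frac{\dd\nu^{(m)}}{\dd\nu}\le\prod_lJ\Big(1+\frac{j_l^2}{k_l}\Big)^{k_l}.\tag{A1}
\end{equation}

For $l=0$, we have $|m_0|\le1$, so $k_0\ln(1+j_0^2/k_0)\le j_0^2\le9$. For $l\ge1$, we have
\[
j_l^2\le(|m_l|+3)^2\le(1+\varepsilon)|m_l|^2+\frac{18}\varepsilon,\qquad k_l|m_l|^2\le(1+\varepsilon)t_l|u_l|^2.
\]
By (\ref{cstar}), $\ln(1+\xi+\xi')\le\sqrt{\xi/c_*}+\xi'$ for all $\xi,\xi'\ge0$. Consequently,
\[
k_l\ln\Big(1+\frac{j_l^2}{k_l}\Big)\le(1+\varepsilon)\sqrt{t_l/c_*}\;|u_l|+\frac{18}\varepsilon.
\]
As $\sum_l\sqrt{t_l}\,|u_l|\le\sqrt t$, the right-hand side of (A1) is at most $M_t$, where
\[
\ln M_t=(1+\varepsilon)\sqrt{t/c_*}+n_t\Big(\ln J+\frac{18}\varepsilon\Big)=\sqrt{t/c_*}+O(t^{1/3}\ln t).
\]
It remains to take $\mu=M_t\nu$, $r_m=M_t^{-1}\dd\nu^{(m)}/\dd\nu$ and $K(t)=M_tJ^2$.
\end{proof}

\begin{proof}[Proof of lemma \ref{simplex}]
Apply independent Haar-distributed orthogonal matrices $O_1,\dots,O_S$ and $O_1',\dots,O_S'$ to a fixed simplex. We show that (i) and (ii) hold with probability tending to $1$ as $S\to\infty$.

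(i) Any $n$ prescribed vertices from distinct simplices are independent and uniform on $\Sigma$. Denote them by $x_1,\dots,x_n$, their mean by $\bar x$ and their empirical covariance by $C$. Put $D=(I-\sqrt C)_+$ and $\delta=\|D\|_2$, where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Since $(1-\sqrt c)_+\le|1-c|$,
\[
\E\delta\le\E\Big\|\frac1n\sum_lx_lx_l^{\sf T}-I\Big\|_2+\E|\bar x|^2\le\frac k{\sqrt n}+\frac kn\le\frac{\sqrt k}{128}.
\]
The eigenvalues of $\sqrt C$ are the singular values of the matrix with columns $(x_l-\bar x)/\sqrt n$. The vector of singular values is $1$-Lipschitz in the Hilbert--Schmidt norm [20]. Hence $\delta$ is an $n^{-1/2}$-Lipschitz function on $\Sigma^n$.

The manifold $\Sigma^n$ has Ricci curvature $(k-2)/k\ge1/2$. A $1$-Lipschitz function on it therefore exceeds its mean by $r$ with probability at most $\e^{-r^2/4}$ [21]. It follows that
\[
\mathrm{Prob}\{\delta>\sqrt k/64\}\le\exp(-2^{-16}nk)\le S^{-3n}.
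\]
For large $S$, the two families together offer at most $2(S(k+1))^n\le2S^{2n}$ choices of vertices. So, with probability at least $1-2S^{-n}$, every choice has $\delta\le\sqrt k/64$.

On this event, let $X,Y$ be as in (i). We have $0\le D_X\le I$ and $C_X\ge(I-D_X)^2$, and similarly for $Y$. By (\ref{var}),
\[
k\,\Var\,z\ge\tr[C_XC_Y]\ge\|(I-D_X)(I-D_Y)\|_2^2\ge\big(\sqrt k-\|D_X\|_2-\|D_Y\|_2\big)^2\ge\Big(\frac{31}{32}\Big)^2k>\frac{15}{16}k.
\]

(ii) For independent uniform $x,y\in\Sigma$,
\[
\E F(z)=-\frac7{16},\qquad\E\,F(z)(z+\sqrt6)^2=\frac{105}{16}-\E z^4-\frac{21}8\ge\frac{15}{16}.
\]
Average either function over the pairs of vertices of the simplices $i$ and $j$. The result depends only on $O_i^{\sf T}O_j'$, and its variance is bounded by an absolute constant because $\E z^8\le105$. The $S^2$ matrices $O_i^{\sf T}O_j'$ are pairwise independent. By Chebyshev's inequality, both overall averages lie within $1/16$ of their means with probability $1-O(S^{-2})$.
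\end{proof}

\end{document}
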